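\documentclass[final,3p,times]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\biboptions{numbers,sort&compress}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\res}{res}

\begin{document}

\begin{frontmatter}

\title{All nonlocal symmetries of the Kadomtsev--Petviashvili equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the nonlocal symmetries of the Kadomtsev--Petviashvili equation for all analytic auxiliary systems at once, with no ansatz and no bound on the order. There is one tautological case, in which the symmetry is itself an unconstrained solution of the linearized equation. Every other symmetry is the sum of an additional (Orlov--Schulman) symmetry and finitely many squared eigenfunction symmetries. For Lax pairs with integral terms we obtain the complete list in explicit form.
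\end{abstract}

\end{frontmatter}

\section{Introduction}

A symmetry of a differential equation is called nonlocal when it depends on the solutions of an auxiliary system. Potentials \cite{Bluman}, pseudo-potentials \cite{Galas} and Lax pairs are the usual auxiliary systems, and the coverings of Krasil'shchik and Vinogradov \cite{KV} include all of them. Xin and Chen \cite{XC} let the symmetry depend on high order derivatives of the auxiliary variables and solved the determining equations for four models. They also suggested that integral terms may give further symmetries. In their three $(1+1)$-dimensional models the Lax pair leaves only finitely many independent derivatives of the eigenfunctions. In the fourth, the Kadomtsev--Petviashvili (KP) equation, there are infinitely many. For this equation they found the point symmetries and the symmetry $(\psi\phi)_x$.

Many symmetries of the KP equation are known. The point symmetries were computed in \cite{Schwarz,DKLW}, and the full point and contact symmetry pseudogroups recently in \cite{CK}. Infinite families of nonlocal symmetries were constructed by Chen, Lee and Lin \cite{CLL} and by Orlov and Schulman \cite{OS}. Lou \cite{Lou} and Orlov and Winternitz \cite{OW} gave versions containing arbitrary functions of time; see \cite{HJL} for recent work. The squared eigenfunction symmetries form a second family \cite{MSS,Oevel,ANP}. The structure of the integrals occurring in the higher flows was studied in \cite{MY,Wang}.

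However, these constructions do not tell us whether other nonlocal symmetries exist. Neither does a computation with determining equations, because the auxiliary system and the order must be fixed beforehand. As far as we know, the question has been open even when the auxiliary system is the Lax pair.

We answer it for every auxiliary system: apart from a tautological case, the two known families exhaust the nonlocal symmetries. The families themselves are not new; the new result is their completeness. In the proof we vary the unknown symmetry twice along formal squared eigenfunctions. The second variation has a pole at the three-wave resonance, and its residue gives a functional equation. This is the equation of Zakharov and Schulman's theory of degenerate dispersion laws \cite{ZS}, obtained here without expanding around $u=0$. It forces the symmetry to act on the Lax pair through a rational pseudodifferential operator, of the kind known from the rational reductions of the KP hierarchy \cite{Krichever}.

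In Sect.~2 we state the classification and prove it in six steps. Sect.~3 applies it to concrete auxiliary systems, including that of \cite{XC}. Sect.~4 contains the conclusions.

\section{The classification of nonlocal symmetries}

We write the KP equation and its linearization operator as
\begin{equation}\label{kp}
(u_t-6uu_x+u_{xxx})_x+3u_{yy}=0,\qquad
\ell=D_xD_t-6D_x^2\circ u+D_x^4+3D_y^2 .
\end{equation}
Call $D^\alpha=D_x^iD_y^jD_t^k$ \emph{reduced} if $j\le1$. The reduced derivatives $D^\alpha u$, together with $x,y,t$, are coordinates on the equation.

An \emph{auxiliary system}, or covering, is given by coordinates $x,y,t,z_1,z_2,\dots$, where the $z_i$ include the reduced $D^\alpha u$, and by three commuting total derivatives
\[
D_x=\frac{\partial}{\partial x}+\sum_i(D_xz_i)\frac{\partial}{\partial z_i},\qquad\text{and similarly } D_y,\ D_t,
\]
which extend those of \eqref{kp}. All functions belong to the field $F$ of germs of meromorphic functions, each depending on finitely many coordinates. Subscripts $x,y,t$ denote total derivatives. A \emph{symmetry} is a function $\sigma\in F$ with $\ell\sigma=0$. This is the determining equation of \cite{XC}, written for the characteristic of the vector field; in the theory of coverings $\sigma$ is called a shadow.

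Put $dh=\sum_i(\partial h/\partial z_i)\,dz_i$. The ring $\cD=F[D_x,D_y,D_t]$ acts on differentials by $D(h\,dz)=(Dh)\,dz+h\,d(Dz)$, and $d$ commutes with $D_x,D_y,D_t$. For a symmetry $\sigma$ we have
\[
\ell\,du=0,\qquad \ell\,d\sigma=6D_x^2(\sigma\,du).
\]
Every operator is congruent modulo $\cD\ell$ to a combination of reduced $D^\alpha$. Hence the annihilator of $du$ is exactly $\cD\ell$.

We call $\sigma$ \emph{tautological} if the differentials of all reduced $D^\alpha u$ and $D^\alpha\sigma$ are linearly independent over $F$. Such a $\sigma$ satisfies nothing but $\ell\sigma=0$, so it amounts to taking the determining equation itself as an auxiliary system. In every other case
\begin{equation}\label{rel}
Z\,d\sigma=Z'\,du,\qquad Z,Z'\in\cD,
\end{equation}
where $Z$ is a nonzero combination of reduced $D^\alpha$.

Let $\K\supset F$ be a differentially closed field \cite{McGrail}. This means that a finite system of algebraic differential equations and inequations over $\K$ has a solution in $\K$ whenever it has one in a differential field extension. We use this only to solve compatible linear systems. Choose $v\in\K$ with $v_x=u_y$ and $3v_y=6uu_x-u_{xxx}-u_t$. With $\partial=D_x$ put
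\[
A=-\partial^2+u,\qquad B=-4\partial^3+6u\partial+3u_x-3v,\qquad H=D_y-A,\qquad T=D_t-B .
\]
The two equations for $v$ are equivalent to $[H,T]=0$. Eigenfunctions $\psi$ and adjoint eigenfunctions $\phi$ are the solutions of
\begin{equation}\label{lax}
\psi_y=A\psi,\quad \psi_t=B\psi,\qquad\qquad \phi_y=-A^*\phi,\quad \phi_t=-B^*\phi .
\end{equation}
For a pseudodifferential operator $X=\sum_{j\le n}c_j\partial^j$ over $\K$, let $X_+$ be its differential part, $X_-=X-X_+$ and $\res X=c_{-1}$.

\begin{theorem}\label{main}
Let $\sigma$ be a symmetry of the KP equation in any auxiliary system, and suppose that $\sigma$ is not tautological. Then
\begin{equation}\label{form}
\sigma=\Big(\res R+\sum_{i=1}^r\psi_i\phi_i\Big)_x ,
\end{equation}
where $R$ is a pseudodifferential operator over $\K$ commuting with $H$ and $T$, and $\psi_i,\phi_i\in\K$ solve \eqref{lax}. Conversely, every expression \eqref{form} satisfies $\ell\sigma=0$.
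\end{theorem}

\textbf{Remark 1:} The expressions $(\res R)_x$ are the additional symmetries with arbitrary functions of $t$, in the operator form of \cite{OS,OW}. A tautological symmetry never has the form \eqref{form}; see Example 4.

\medskip
\textbf{Step 1.} Let symmetries act on the Lax pair. We call $X$ a \emph{lift} of $\sigma\in\K$ if
\begin{equation}\label{lift}
[H,X]=\sigma,\qquad [T,X]=6\sigma\partial+3\sigma_x-3\nu\quad\text{for some }\nu\in\K .
\end{equation}
Conjugating $[H,T]=0$ by $1+\varepsilon X$, with $\varepsilon^2=0$, then gives
\begin{equation}\label{nu}
\nu_x=\sigma_y,\qquad 3\nu_y=6(u\sigma)_x-\sigma_{xxx}-\sigma_t ,
\end{equation}
and hence $\ell\sigma=0$. Conversely, \eqref{nu} can be solved for $\nu$ whenever $\ell\sigma=0$.

For $X=c\partial^{-1}+\cdots$ we have $[H,X]_+=2c_x$, and $[T,X]_+$ is $12c_x\partial$ plus a function. So an operator $X$ of negative order is a lift of $2(\res X)_x$ as soon as $[H,X]$ and $[T,X]$ are differential operators. This applies to the part $X_-$ of any lift. It also shows that, if $R$ commutes with $H$ and $T$, then $R_-$ lifts $2(\res R)_x$ and $R_+$ lifts $-2(\res R)_x$. In particular $\ell(\res R)_x=0$.

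\begin{lemma}\label{ops}
\begin{enumerate}
\item[(a)] For every $\sigma\in\K$ there is $X$ with $[H,X]=\sigma$.
\item[(b)] An operator $R=\gamma\partial^m+\gamma_1\partial^{m-1}+\cdots$ commuting with $H$ exists if and only if $\gamma_x=0$ and $2\gamma_{1x}=-\gamma_y$.
\item[(c)] If $\gamma_x=\gamma_y=0$, there is $R=\gamma\partial^m+\cdots$ commuting with both $H$ and $T$.
\item[(d)] Let $\sigma$ have a differential lift $X=\gamma\partial^n+\cdots$. If $n=0$, then $\sigma=0$. If $n\ge1$, then $\gamma_x=\gamma_y=0$. In both cases $\sigma=(\res R)_x$ for some $R$ commuting with $H$ and $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $[H,X]=2X_x\partial+X_y+X_{xx}-[u,X]$. Prescribing this commutator gives the $x$-derivative of each coefficient of $X$ in terms of the preceding coefficients. This proves (a) and (b). The two conditions in (b) also imply
\begin{equation}\label{TR}
[T,R]=-6\gamma_y\partial^{m+1}+\cdots .
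\end{equation}

For (c), start with $R$ from (b). If $[T,R]=e\partial^k+\cdots$ is nonzero, then $k\le m$. It commutes with $H$, so $e_x=0$. Choose $\beta$ with $\beta_x=0$ and $6\beta_y=e$, and add to $R$ an operator $\beta\partial^{k-1}+\cdots$ commuting with $H$. By \eqref{TR} this lowers the order of $[T,R]$. The orders of the successive corrections tend to $-\infty$, so their sum is defined.

In (d), if $n=0$, the first equation of \eqref{lift} gives $\gamma_x=0$. Then $[T,X]=\gamma_t$, and the second equation gives $\sigma=0$. If $n\ge1$, the first equation gives the two conditions of (b). So \eqref{TR} holds for $X$, and the second equation gives $\gamma_y=0$. Subtract $R_+$, with $R=\gamma\partial^n+\cdots$ from (c), and use induction on $n$.
\end{proof}

\textbf{Step 2.} Record two identities for squared eigenfunctions. They are known when all of \eqref{lax} holds \cite{Oevel,ANP}, but we must allow errors in the $t$-equations.

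Let $u,v$ be elements of any commutative $\mathbb{C}$-algebra with three commuting derivations. Let $\psi,\phi$ satisfy only the $y$-equations of \eqref{lax}. Put
\[
\psi^\flat=\psi_t-B\psi,\quad \phi^\flat=\phi_t+B^*\phi,\quad
J=\psi\phi_x-\psi_x\phi,\quad G=6u\psi\phi-4(\psi_{xx}\phi-\psi_x\phi_x+\psi\phi_{xx}),
\]
and extend the notation $\flat$ to sums of products by the Leibniz rule. Then
\begin{equation}\label{cons}
(\psi\phi)_y=J_x,\qquad(\psi\phi)_t=G_x+(\psi\phi)^\flat .
\end{equation}

\begin{lemma}\label{ids}
Let $\psi_1,\phi_1,\psi_2,\phi_2$ satisfy the $y$-equations. For $i\neq j$ let $(\Omega_{ij})_x=\psi_i\phi_j$ and $(\Omega_{ij})_y=J(\psi_i,\phi_j)$. Put $\Omega_{ij}^\flat=(\Omega_{ij})_t-G(\psi_i,\phi_j)$ and $\Gamma=\frac12(\psi_2\phi_1\Omega_{12}+\psi_1\phi_2\Omega_{21})$. Then
\begin{align}
\ell(\psi_1\phi_1)_x&=D_x^2(\psi_1\phi_1)^\flat,\label{id1}\\
\ell\,\Gamma_x&=6D_x^2\big((\psi_1\phi_1)_x(\psi_2\phi_2)_x\big)+D_x^2\Gamma^\flat.\label{id2}
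\end{align}
\end{lemma}

\begin{proof}
The $y$-equations give $J_y=\psi\phi_{xxx}+\psi_{xxx}\phi-\psi_{xx}\phi_x-\psi_x\phi_{xx}-2u_x\psi\phi$. Therefore
\[
(\psi\phi)_t-6u(\psi\phi)_x+(\psi\phi)_{xxx}+3J_y=(\psi\phi)^\flat .
\]
Applying $D_x^2$ gives \eqref{id1}, for any pair $\psi,\phi$. With $s=\psi_2\phi_2$, direct differentiation gives
\begin{equation}\label{darb}
H(\psi_2\Omega_{12})=2s_x\psi_1,\qquad
T(\psi_2\Omega_{12})=2(6s_x\partial+3s_{xx}-3s_y)\psi_1+(\psi_2\Omega_{12})^\flat .
\end{equation}
Thus $\psi_1+\frac\varepsilon2\psi_2\Omega_{12}$ solves the $y$-equation for the potentials $u+\varepsilon s_x$, $v+\varepsilon s_y$, where $\varepsilon^2=0$. Its error in the $t$-equation is $\psi_1^\flat+\frac\varepsilon2(\psi_2\Omega_{12})^\flat$. The substitution $y\to-y$, $v\to-v$, $\psi\leftrightarrow\phi$ gives the corresponding statement for $\phi_1+\frac\varepsilon2\phi_2\Omega_{21}$. Apply \eqref{id1} to this pair. The coefficient of $\varepsilon$ is \eqref{id2}.
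\end{proof}

Eq.~\eqref{id1} and Step 1 prove the converse statement of Theorem \ref{main}.

\medskip
\textbf{Step 3.} Introduce formal eigenfunctions. Take variables $a_1,b_1,a_2,b_2$. For a subset $I$ of them, let $\cS(I)$ consist of the formal sums $f=f_m+f_{m-1}+\cdots$, where $f_j$ is a rational function of the variables in $I$ over $\K$, homogeneous of degree $j$. If $f_m\ne0$, we call $m$ the degree and $f_m$ the leading term. Let $\bar D_x,\bar D_y,\bar D_t$ differentiate the coefficients. For $X=\sum c_j\partial^j$ write $X(k)=\sum c_jk^j$, and put
\[
f\circ_kX=\sum_{n\ge0}\frac1{n!}\,\frac{\partial^nf}{\partial k^n}\,\bar D_x^nX(k).
\]
On $\cS(I)$ define
\[
D_xf=\bar D_xf+\sum_{k\in I}kf,\qquad
D_yf=\bar D_yf+\sum_{k\in I}f\circ_kA_k,\qquad
D_tf=\bar D_tf+\sum_{k\in I}f\circ_kB_k .
\]
Here $(A_k,B_k)$ is $(A,B)$ for $k=a_i$ and $(-A^*,-B^*)$ for $k=b_i$.

For polynomial $f$ these are the rules for differentiating a multilinear expression in solutions of \eqref{lax}, with $k^n$ standing for the $n$-th $x$-derivative. So the three operators commute on polynomials. Their commutators are series in the $\partial/\partial k$ with polynomial coefficients, and such a series is zero if it kills all polynomials. Hence they commute on $\cS(I)$.

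Let $\cS=\bigoplus_I\cS(I)$, with $\cS(\emptyset)=\K$. The product of elements of $\cS(I)$ and $\cS(I')$ is their product as series in $\cS(I\cup I')$ if $I\cap I'=\emptyset$, and is zero otherwise. Then $D_x,D_y,D_t$ are derivations of $\cS$. The series $1\in\cS(a_i)$ and $1\in\cS(b_i)$ are denoted by $\Psi_i$ and $\Phi_i$, and they solve \eqref{lax}. We omit the indices when only one pair $a,b$ is involved. For $f\in\cS(a,b)$, its copy in $\cS(a_i,b_j)$ is $f^{ij}$. We put $\cS_4=\cS(a_1,b_1,a_2,b_2)$.

Give $D_x,D_y,D_t$ the weights $1,2,3$. The \emph{symbol} of $Z\in\cD$ is its part of highest weight, written as a polynomial $z(\xi,\eta,\tau)$. The symbol of $\ell$ is the irreducible polynomial $p=\xi\tau+\xi^4+3\eta^2$. On $\cS(I)$ the operator $Z$ multiplies the leading term by the value of $z$ at
\[
\xi=\sum a_i+\sum b_i,\qquad\eta=\sum b_i^2-\sum a_i^2,\qquad\tau=-4\sum a_i^3-4\sum b_i^3,
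\]
where the sums run over $I$. If this value is not zero, then $Z$ is bijective on $\cS(I)$, since $Zf=g$ can be solved uniquely degree by degree. We need two cases.

On $\cS_4$ the quantities $\xi,\eta,\tau$ are algebraically independent, so every nonzero operator is bijective. Here
\begin{equation}\label{p4}
p=12(a_1+b_1)(a_2+b_2)(a_1+b_2)(a_2+b_1).
\end{equation}

On $\cS(a,b)$ the relations among $\xi,\eta,\tau$ are the multiples of $p$. Let $\Sigma$ be the multiplicative set of operators whose symbol is not divisible by $p$. Its members are bijective on $\cS(a,b)$. The operator $Z$ in \eqref{rel} belongs to $\Sigma$, since its symbol has degree at most one in $\eta$. The operator $\ell$ raises the degree on $\cS(a,b)$ by at most $3$. More precisely, if $f$ has degree $m$, then
\begin{equation}\label{sub}
(\ell f)_{m+3}=(\tau+4\xi^3)\bar D_xf_m=12ab(a+b)\bar D_xf_m .
\end{equation}

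Write $X\Psi=X(a)$ and $X\Phi=X(b)$. The definitions give
\begin{equation}\label{act}
H(X\Psi)=[H,X]\Psi,\qquad (D_y+A^*)(X^*\Phi)=[H,X]^*\Phi,
\end{equation}
and the same formulas with $t,B,T$ in place of $y,A,H$. Put
\[
\widehat X=(X\Psi)\Phi-\Psi(X^*\Phi)\in\cS(a,b).
\]
For $X=\gamma\partial^m$ we have $\widehat X=(a^m-c^m)\gamma$, where $c=-b-\bar D_x$, while $D_x=a-c$. This has two consequences for general $X$.
\begin{enumerate}
\item[(i)] $\widehat X=0$ exactly when $X$ is a function. Otherwise its leading term is $\gamma(a^m-(-b)^m)$, where $\gamma\partial^m$ is the highest term of $X$ with $m\ne0$.
\item[(ii)] All components of $D_x^{-1}\widehat X$ are Laurent polynomials in $a,b$.
\end{enumerate}

\textbf{Step 4.} Vary $\sigma$ twice along formal squared eigenfunctions. We know nothing about the auxiliary system except \eqref{rel}, so the variations have to be constructed. We use a standard fact on filtered rings (cf.\ \cite{Bjork}), whose proof we recall. An element of a $\cD$-module is called \emph{$\Sigma$-torsion} if some member of $\Sigma$ kills it.

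\begin{lemma}\label{ore}
The $\Sigma$-torsion elements of a $\cD$-module $\cE$ form a submodule. If $\Sigma$ acts bijectively on a submodule $\cE_0$ and $\cE/\cE_0$ is $\Sigma$-torsion, there is a $\cD$-linear projection $\cE\to\cE_0$. Both statements also hold with $\cD\setminus\{0\}$ in place of $\Sigma$.
\end{lemma}

\begin{proof}
Let $Z\neq0$ have weight $s$ and symbol $z$. Let $\bar C$ be the class of $C\in\cD$ in $Q=\cD/\cD Z$, and filter $\cD$ and $Q$ by weight. Since $ZP\equiv[Z,P]$ modulo $\cD Z$, we have $ZQ_n\subset Q_{n+s-1}$. The graded module of $\cD\bar C\subset Q$ is finitely generated over the Noetherian ring $F[\xi,\eta,\tau]$. Hence $Q_n\cap\cD\bar C\subset\cD_{n+n_0}\bar C$ for a fixed $n_0$. For large $k$ it follows that $Z^k\bar C=P\bar C$ with $P$ of weight less than $ks$. So $(Z^k-P)C\in\cD Z$, and $Z^k-P$ has symbol $z^k$.

Thus $Ce$ is torsion whenever $e$ is. If $Z_1e_1=0$ with $Z_1\in\Sigma$, and $e_2$ is torsion, then $Z_1(e_1+e_2)=Z_1e_2$ is torsion, and so is $e_1+e_2$. This proves the first statement.

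For $e\in\cE$ choose $Z\in\Sigma$ with $Ze\in\cE_0$, and then $e_0\in\cE_0$ with $Ze_0=Ze$. The element $e-e_0$ is torsion, and $\cE_0$ has no torsion. So $\cE$ is the direct sum of $\cE_0$ and its torsion submodule. The proof for $\cD\setminus\{0\}$ is the same.
\end{proof}

Put $U=(\Psi\Phi)_x$. Let $\cR\subset\cS_4$ be the submodule of series whose components have no pole along $a_2+b_1=0$.

\begin{lemma}\label{var}
If $\sigma$ is a symmetry satisfying \eqref{rel}, there are $S\in\cS(a,b)$ and $\Delta u,\Delta\sigma\in\cS_4$ such that
\begin{gather}
ZS=Z'U,\qquad \ell S=6D_x^2(\sigma U),\label{v1}\\
\ell\Delta u=6D_x^2(U^{11}U^{22}),\qquad
\ell\Delta\sigma=6D_x^2(\sigma\Delta u+U^{11}S^{22}+U^{22}S^{11}),\label{v2}\\
Z\Delta\sigma-Z'\Delta u\in\cR.\label{v3}
\end{gather}
\end{lemma}

\begin{proof}
Let $N=\cD\,du+\cD\,d\sigma$, and let $F_0$ be the differential field of all $h\in F$ with $dh\in N$. By \eqref{rel} and Lemma \ref{ore}, $N/\cD\,du$ is $\Sigma$-torsion.

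We have $\ell U=0$ by \eqref{id1}, so $C\,du=0$ implies $CU=0$. Hence $\cS(a,b)$ embeds in $(\cS(a,b)\oplus N)/\cD(U,-du)$, with quotient $N/\cD\,du$. The projection of Lemma \ref{ore} gives a $\cD$-linear map $\mu:N\to\cS(a,b)$ with $\mu(du)=U$. Then $\delta h=\mu(dh)$ is a derivation on $F_0$ that commutes with the total derivatives. The series $S=\delta\sigma$ satisfies \eqref{v1}. Write $\delta_ih=(\delta h)^{ii}$.

Among the derivatives of $u$ and $\sigma$ choose functions $w_k$ whose differentials form a basis of $N$ over $F$. For $h\in F_0$ write $dh=\sum h_k\,dw_k$. Then $\sum dh_k\wedge dw_k=0$, and Cartan's lemma gives $dh_k=\sum h_{kl}\,dw_l$ with $h_{kl}=h_{lk}$. Put
\[
q(h)=\sum_{k,l}h_{kl}\,\delta_1w_k\,\delta_2w_l .
\]
This finite sum lies in $\cR$, because its factors depend on $(a_1,b_1)$ and $(a_2,b_2)$ separately. Let $D$ be any of $D_x,D_y,D_t$. From $d(Dh)=D(dh)$ we get $(Dh)_l=Dh_l+\sum_kh_k(Dw_k)_l$. Using this twice gives
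\begin{equation}\label{q}
q(Dh)=Dq(h)+\sum_kh_k\,q(Dw_k).
\end{equation}
On $\cE=\cS_4\oplus N$ define
\[
D(f,n)=\Big(Df+\sum_kn_k\,q(Dw_k),\ Dn\Big),\qquad n=\sum_kn_k\,dw_k .
\]
By \eqref{q}, the map $j(h)=(q(h),dh)$ commutes with each $D$. The commutators of the three operators on $\cE$ are $F$-linear, and they vanish on $\cS_4$ and on the elements $j(w_k)=(0,dw_k)$. So $\cE$ is a $\cD$-module.

Since $\ell\,du=0$, every element of $\cE/\cS_4=N$ is killed by a nonzero operator. Lemma \ref{ore} gives a projection $\pi:\cE\to\cS_4$. Put
\[
\Delta h=\pi j(h)=q(h)+\pi(0,dh).
\]
Then $\Delta$ commutes with the total derivatives, and
\[
\Delta(gh)=g\Delta h+h\Delta g+\delta_1g\,\delta_2h+\delta_2g\,\delta_1h .
\]
Applying $\Delta$ to the KP equation and to $\ell\sigma=0$ gives \eqref{v2}. Finally, $\Delta h\equiv\pi(0,dh)$ modulo $\cR$ for every derivative $h$ of $u$ or $\sigma$. Therefore $Z\Delta\sigma-Z'\Delta u\equiv\pi(0,Z\,d\sigma-Z'\,du)=0$, which is \eqref{v3}.
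\end{proof}

\textbf{Step 5.} Compare the poles at the resonance $a_2+b_1=0$.

\begin{lemma}\label{key}
A symmetry $\sigma$ satisfying \eqref{rel} has a lift $X$ with $S=D_x\widehat X$.
\end{lemma}

\begin{proof}
Put $\Omega_{ij}=D_x^{-1}(\Psi_i\Phi_j)=1/(a_i+b_j)$. Since $D_x$ is injective, \eqref{cons} gives $(\Omega_{ij})_y=J(\Psi_i,\Phi_j)$ and $(\Omega_{ij})_t=G(\Psi_i,\Phi_j)$. So all first derivatives of $\Omega_{ij}$ are polynomials. As $\ell$ is injective on $\cS_4$, Eqs.~\eqref{id2} and \eqref{v2} give
\[
\Delta u=\Gamma_x,\qquad\Gamma=\tfrac12(\Psi_2\Phi_1\Omega_{12}+\Psi_1\Phi_2\Omega_{21}).
\]
For $g\in\cS(a,b)$ put
\[
\Gamma[g]=\tfrac12\big(g^{21}\Omega_{12}+g^{12}\Omega_{21}+\Psi_2\Phi_1D_x^{-1}g^{12}+\Psi_1\Phi_2D_x^{-1}g^{21}\big).
\]
Its degree is at most $\deg g-1$.

Fix a solution $\nu$ of \eqref{nu}. Take any $X$ with $[H,X]=\sigma$, and put
\[
E=[T,X]-(6\sigma\partial+3\sigma_x-3\nu).
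\]
The Jacobi identity and \eqref{nu} give $[H,E]=0$. Apply Lemma \ref{ids} in $\cS[\varepsilon]$, $\varepsilon^2=0$, to
\[
u+\varepsilon\sigma,\quad v+\varepsilon\nu,\quad \Psi_i+\varepsilon X\Psi_i,\quad\Phi_i-\varepsilon X^*\Phi_i,\quad\Omega_{ij}+\varepsilon D_x^{-1}\widehat X^{ij}.
\]
Its hypotheses hold by \eqref{act} and \eqref{cons}. The errors of the last three quantities are $\varepsilon E\Psi_i$, $-\varepsilon E^*\Phi_i$ and $\varepsilon D_x^{-1}\widehat E^{ij}$. The coefficients of $\varepsilon$ in \eqref{id1} and \eqref{id2} are
\begin{align*}
\ell D_x\widehat X&=6D_x^2(\sigma U)+D_x^2\widehat E,\\
\ell D_x\Gamma[\widehat X]&=6D_x^2\big(\sigma\Gamma_x+U^{11}D_x\widehat X^{22}+U^{22}D_x\widehat X^{11}\big)+D_x^2\Gamma[\widehat E].
\end{align*}
Define $f$ and $Y$ by $S=D_x(\widehat X+f)$ and $\Delta\sigma=D_x(\Gamma[\widehat X]+Y)$. Subtracting the last two equations from \eqref{v1} and \eqref{v2}, we get
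\begin{align}
\ell D_xf&=-D_x^2\widehat E,\label{f1}\\
\ell D_xY&=6D_x^2\big(U^{11}D_xf^{22}+U^{22}D_xf^{11}\big)-D_x^2\Gamma[\widehat E].\label{f2}
\end{align}

Suppose that $f\ne0$ has degree $m$. We show that this degree can be lowered by changing $X$. By \eqref{sub} and \eqref{f1}, $\widehat E$ has degree at most $m+2$, and
\begin{equation}\label{tr}
12ab\,\bar D_xf_m=-\widehat E_{m+2}.
\end{equation}
So the last term of \eqref{f2} has degree at most $m+3$. Comparing the terms of degree $m+4$ and using \eqref{p4}, we find that $Y$ has degree at most $m-1$, with
\begin{equation}\label{Y}
Y_{m-1}=\frac12\big(f_m(a_1,b_1)+f_m(a_2,b_2)\big)\Big(\frac1{a_1+b_2}+\frac1{a_2+b_1}\Big).
\end{equation}

Now work modulo $\cR$. We have $\Gamma\equiv\frac12\Psi_1\Phi_2\Omega_{21}$, and property (ii) gives $\Gamma[\widehat X]\equiv\frac12\widehat X^{12}\Omega_{21}$. Since the first derivatives of $\Omega_{21}$ are polynomials, $C(g^{12}\Omega_{21})\equiv(Cg)^{12}\Omega_{21}$ for all $C\in\cD$. Thus \eqref{v3} and $ZS=Z'U$ give
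\[
0\equiv ZD_xY+\tfrac12(ZD_x\widehat X-Z'U)^{12}\Omega_{21}\equiv ZD_x\big(Y-\tfrac12f^{12}\Omega_{21}\big).
\]
On $a_2+b_1=0$ the symbol of $ZD_x$ reduces to its value on $\cS(a_1,b_2)$, which is not zero. Hence the component of degree $m-1$ of $Y-\frac12f^{12}\Omega_{21}$ has no pole there. By \eqref{Y} this means
\begin{equation}\label{cocycle}
f_m(a_1,b_1)+f_m(-b_1,b_2)=f_m(a_1,b_2).
\end{equation}
Giving $b_2$ a generic constant value, we get $f_m(a,b)=g(a)-g(-b)$ with $g$ rational. The derivative $g'(a)=\partial f_m/\partial a$ is homogeneous of degree $m-1$, and $1/a$ has no rational primitive. Therefore
\[
m\ne0,\qquad f_m=\gamma\,(a^m-(-b)^m),\quad\gamma\in\K .
\]

By property (i), $\widehat E_{m+2}=e\,(a^{m+2}-(-b)^{m+2})$ for some $e\in\K$. There are two cases.

If $m\ne-1$, the coefficient of $a^{m+1}b$ in \eqref{tr} gives $\gamma_x=0$. By Lemma \ref{ops}(b) there is $R=\gamma\partial^m+\cdots$ commuting with $H$.

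If $m=-1$, then \eqref{tr} gives $E=-12\gamma_x\partial+\cdots$. Since $[H,E]=0$, we have $\gamma_{xx}=0$. So we can choose $\gamma_0$ with $\gamma_{0x}=0$ and $\gamma_{0y}=-2\gamma_x$. By Lemma \ref{ops}(b) there is $R=\gamma_0+\gamma\partial^{-1}+\cdots$ commuting with $H$.

In both cases $\widehat R$ has leading term $f_m$. Replacing $X$ by $X+R$ preserves $[H,X]=\sigma$ and lowers the degree of $f$. The orders of the successive corrections tend to $-\infty$, so in the limit we obtain $X$ with $f=0$. For this $X$, Eq.~\eqref{f1} gives $\widehat E=0$. Thus $E$ is a function and $X$ is a lift.
\end{proof}

\textbf{Step 6.} Show that the lift is rational.

\begin{proof}[Proof of Theorem \ref{main}]
Take $X$ from Lemma \ref{key}. Write $ZD_x(\Psi\Phi)=\sum_jP_j(a)b^j$ with differential operators $P_j\in\K[\partial]$. They are not all zero, because $Z\in\Sigma$. By \eqref{act} and \eqref{lift}, $X\Psi$ satisfies the Lax pair modulo polynomials. Eliminating its $y$- and $t$-derivatives in the same way as those of $\Psi$, we get
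\[
ZD_x\big((X\Psi)\Phi\big)=\sum_j(P_jX)(a)\,b^j+\text{a polynomial}.
\]
The series $ZD_x(\Psi\,X^*\Phi)$ contains no negative powers of $a$, and $ZD_x\widehat X=Z'U$ is a polynomial. Hence $(P_jX)_-=0$ for all $j$.

So the left ideal $\{P\in\K[\partial]:(PX)_-=0\}$ is nonzero. Let $P$ be its monic generator, of order $r$. The identity
\[
(P_y+PA)X=(PX)_y+PXA-P[H,X]
\]
shows that $P_y+PA$ lies in the ideal, and likewise $P_t+PB$. Therefore the linear system $P\psi=0$, $\psi_y=A\psi$, $\psi_t=B\psi$ is compatible. It has solutions $\psi_1,\dots,\psi_r\in\K$ with nonzero Wronskian.

For any $\phi_i\in\K$ we have
\begin{equation}\label{wr}
\sum_i\psi_i\partial^{-1}\phi_i=\sum_{j\ge0}\partial^{-j-1}\sum_i(D_x^j\psi_i)\phi_i .
\end{equation}
So we can choose the $\phi_i$ such that $X_--\sum\psi_i\partial^{-1}\phi_i$ has order less than $-r$. Multiplying this difference on the left by $P$ gives a differential operator of negative order, that is, zero. Thus $X_-=\sum\psi_i\partial^{-1}\phi_i$. Next,
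\[
0=[H,X_-]_-=\sum_i\psi_i\partial^{-1}(\phi_{iy}+A^*\phi_i),\qquad
0=[T,X_-]_-=\sum_i\psi_i\partial^{-1}(\phi_{it}+B^*\phi_i).
\]
By \eqref{wr} the $\phi_i$ are adjoint eigenfunctions.

By Step 1, $X_-$ lifts $2\sum(\psi_i\phi_i)_x$. Hence $X_+$ is a differential lift of $\sigma-2\sum(\psi_i\phi_i)_x$, and this function equals $(\res R)_x$ by Lemma \ref{ops}(d). Rescaling the $\phi_i$ gives \eqref{form}.
\end{proof}

\section{Examples}

\textbf{Example 1:} The usual auxiliary systems. Suppose that a system is built in stages, and that each stage adjoins one of the following:
\begin{itemize}
\item an eigenfunction or an adjoint eigenfunction;
\item finitely many potentials or pseudo-potentials $\rho=(\rho^1,\dots,\rho^n)$, where $\rho_x$ is a given function of $\rho$ and of the earlier coordinates.
\end{itemize}
Further compatible equations may be imposed on the new variables. Then no symmetry is tautological, so \emph{every} symmetry has the form \eqref{form}.

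Indeed, work modulo the differentials of the earlier coordinates. The operators $H$ and $D_y+A^*$, which lie in $\Sigma$, kill $d\psi$ and $d\phi$. The $d\rho^i$ span a finite-dimensional space stable under $D_x$, so they are killed by nonzero operators in $F[D_x]$. By Lemma \ref{ore} and induction, all differentials are $\Sigma$-torsion modulo $\cD\,du$. Thus $Z\,d\sigma\in\cD\,du$ for some $Z\in\Sigma$. Since $Z\notin\cD\ell$, reducing $Z$ modulo $\cD\ell$ gives \eqref{rel}.

The same conclusion holds for any system in finitely many auxiliary unknowns that have $o(n^2)$ independent derivatives of order at most $n$, for given $u$. This is because $\sigma$ has $(n+1)^2$ reduced derivatives of order at most $n$. In particular it holds when the general solution for given $u$ depends on finitely many functions of one variable.

\medskip
\textbf{Example 2:} The Lax pair and its adjoint. Take finitely many eigenfunctions $\psi_i$ and adjoint eigenfunctions $\phi_j$. Add the integrals $\omega_{ij}=\int\psi_i\phi_j\,dx$, whose $x$-, $y$- and $t$-derivatives are $\psi_i\phi_j$, $J(\psi_i,\phi_j)$ and $G(\psi_i,\phi_j)$. The coordinates are $x,y,t$ and
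\begin{equation}\label{coord}
D^\alpha u\ \ (D^\alpha\text{ reduced}),\qquad D_t^kv,\qquad D_x^k\psi_i,\qquad D_x^k\phi_j,\qquad\omega_{ij}\qquad(k\ge0).
\end{equation}
This system contains the ansatz of \cite{XC} for the KP equation, taken to every order. For $g=g(t)$ put
\begin{align*}
K_1[g]&=gu_x+\tfrac16g',\\
K_2[g]&=gu_y-\tfrac16g'yu_x-\tfrac1{36}g''y,\\
K_3[g]&=gu_t+\tfrac13g'(xu_x+2yu_y+2u)-\tfrac1{18}g''(y^2u_x-x)-\tfrac1{108}g'''y^2,\\
K_4[g]&=g\big(v_t-2u_{xxy}+6(uv)_x\big)+g'\big(v+\tfrac12xu_y-\tfrac14yu_t\big)-\tfrac1{12}g''y(xu_x+yu_y+2u)\\
&\qquad+\tfrac1{216}g'''(y^3u_x-3xy)+\tfrac1{1296}g''''y^3 .
\end{align*}

\begin{theorem}\label{laxthm}
The symmetries that depend on $x,y,t$ and the coordinates \eqref{coord} are exactly
\[
\sigma=K_1[g_1]+K_2[g_2]+K_3[g_3]+K_4[g_4]+\sum_{i,j}c_{ij}(\psi_i\phi_j)_x ,
\]
where the $g_n$ are functions of $t$ and the $c_{ij}$ are constants.
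\end{theorem}

\begin{proof}
The equations $\ell K_n[g]=0$ follow by substitution from $\ell u_x=\ell u_y=\ell u_t=0$ and the identities
\begin{gather*}
\ell(gh)=g\ell h+g'h_x,\qquad\ell(yh)=y\ell h+6h_y,\qquad\ell(xh)=x\ell h+h_t-12(uh)_x+4h_{xxx},\\
\ell1=-6u_{xx},\qquad\ell u=-6(uu_x)_x,\qquad\ell v=-6(u_xv)_x,\\
\ell v_t=6(u_tu_y-u_xv_t)_x,\qquad\ell u_{xxy}=6\Lambda_{xx},\qquad\ell(uv)_x=(u_xv_t-u_tu_y)_x+2\Lambda_{xx},
\end{gather*}
where $\Lambda=2u_xu_{xy}+u_{xx}u_y$. We now prove that there are no other symmetries.

By Example 1, the construction of $\delta$ in Lemma \ref{var} applies to the module of all differentials, so $\delta$ is defined on all of $F$. For a symmetry $\sigma$ we have $\delta\sigma=S$, since $S$ is determined by $ZS=Z'U$. Put $\alpha_j=(\partial^{-1}\phi_j)\Psi$ and $\beta_i=(\partial^{-1}\psi_i)\Phi$. Applying $\delta$ to the defining equations, and using \eqref{darb} and the injectivity of $D_x$, $H$ and $D_y+A^*$, we find
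\[
\delta v=(\Psi\Phi)_y,\qquad\delta\psi_i=\tfrac12\Psi\beta_i,\qquad\delta\phi_j=\tfrac12\Phi\alpha_j,\qquad\delta\omega_{ij}=\tfrac12\alpha_j\beta_i .
\]
Modulo polynomials, $\delta D_x^k\psi_i\equiv\frac12a^k\beta_i$ and $\delta D_x^k\phi_j\equiv\frac12b^k\alpha_j$. The $\alpha_j$ are series in negative powers of $a$. They are linearly independent over $\K$, because the Wronskian of the $\phi_j$ is nonzero. The same holds for the $\beta_i$ as series in $b$. The series $\delta D^\alpha u$ and $\delta D_t^kv$ are polynomials with the linearly independent leading terms
\begin{equation}\label{lead}
\xi^{i+1}\eta^j\tau^k\ \ (j\le1),\qquad\eta\tau^k .
\end{equation}
Sorting monomials by the signs of their exponents, we see that the $\delta z$, for $z$ in \eqref{coord}, are linearly independent. In particular, if $h\in F$ and $h_x=0$, then $\delta h=0$, so $h$ depends only on $y$ and $t$.

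Let $\sigma$ be a symmetry. By Lemma \ref{key} it has a lift $X$ with $\sum_z(\partial\sigma/\partial z)\,\delta z=D_x\widehat X$. Compare the terms $ba^{-k}$, and then the terms $ab^{-k}$, for $k\ge1$. This gives
\[
X_-=\sum_j\chi_j\partial^{-1}\phi_j=\sum_i\psi_i\partial^{-1}\theta_i,\qquad\chi_j,\theta_i\in F .
\]
Let $P$ be the monic operator in $\partial$ with fundamental system $\{\psi_i\}$. The second expression gives $(PX_-)_-=0$, and the first then gives $P\chi_j=0$. Hence $\chi_j=\frac12\sum_ic_{ij}\psi_i$ with $c_{ij}\in F$ and $D_xc_{ij}=0$. From $[H,X_-]_-=[T,X_-]_-=0$ we get $D_yc_{ij}=D_tc_{ij}=0$. So the $c_{ij}$ are constants.

Subtract $\sum c_{ij}(\psi_i\phi_j)_x$ from $\sigma$. The variation of this sum is $D_x\widehat{X_-}$, so $\delta\sigma$ becomes a polynomial. Then $\sigma$ depends only on $x,y,t,D^\alpha u,D_t^kv$, and its lift is a differential operator $X=\gamma\partial^n+\cdots$. If $n=0$, then $\sigma=0$ by Lemma \ref{ops}(d). Otherwise $\delta\sigma$ has the leading term
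\begin{equation}\label{lt}
\gamma\,\xi\,(a^n-(-b)^n).
\end{equation}
Thus $\gamma\in F$, and by Lemma \ref{ops}(d) it is a function of $t$.

Put $\zeta=a-b$, so that $\eta=-\xi\zeta$ and $\tau=-\xi^3-3\xi\zeta^2$. The polynomials \eqref{lead} contain only monomials $\xi^i\zeta^j$ with $j\le2i-1$. The term \eqref{lt} is a combination of them and contains $\xi^2\zeta^{n-1}$. Hence $n\le4$.

For $n=1,2,3,4$ the leading term of $\delta K_n[\gamma]$ is \eqref{lt} multiplied by $1,-1,-4,6$ respectively. Subtracting a multiple of $K_n[\gamma]$ therefore lowers the degree of $\delta\sigma$. After at most four subtractions we reach $\sigma=0$.
\end{proof}

\textbf{Remark 2:} The point symmetries $K_1,K_2,K_3$ and the symmetry $(\psi\phi)_x$ are those found in \cite{XC}. Raising the order of that ansatz without limit adds exactly one family, $K_4[g]$, which belongs to the hierarchy of \cite{Lou}. It is reached because $v$ and $v_t$ can be expressed through $\psi_t$ and $\psi_{tt}$. No symmetry depends on the integrals $\omega_{ij}$.

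\medskip
\textbf{Example 3:} Integral terms such as $\int\psi\,dx$. To any auxiliary system adjoin $\rho$, subject only to $\rho_x=h$, where $h$ is any function of the old coordinates. The new coordinates are $\rho_{jk}=D_y^jD_t^k\rho$. We claim that no symmetry depends on them.

Modulo the old differentials, the module of differentials is $\cD/\cD D_x$, generated by $d\rho$. There $d\sigma=C\,d\rho$ with $C=\sum(\partial\sigma/\partial\rho_{jk})D_y^jD_t^k$. Since $\ell\,d\sigma\in\cD\,du$, we have $\ell C\in\cD D_x$. If $C\ne0$, then $\xi$ divides the product of $p$ and a nonzero polynomial in $\eta,\tau$, which is impossible.

By induction, Theorem \ref{laxthm} remains true after any number of such integrations, nested to any depth. So the integral terms suggested in \cite[Remark 1]{XC} can give new symmetries of the KP equation only if they satisfy a further equation, as $v$ does. In that case Example 1 applies.

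\medskip
\textbf{Example 4:} The linearized equation. Adjoining $\sigma$ subject only to $\ell\sigma=0$ gives a tautological symmetry. We show that a tautological symmetry is never of the form \eqref{form}.

Suppose that \eqref{form} holds. Let $F_1\subset\K$ be the differential field generated by $u$, $v$, the $\psi_i,\phi_i$ and the coefficients of $R$. By the proof of Lemma \ref{ops}, the $x$-derivative of each coefficient is expressed through $u$ and the preceding coefficients. So the argument of Example 1 applies to the K\"ahler differentials of $F_1$ over the field $\mathbb{C}(D^\alpha u)$, and shows that they are $\Sigma$-torsion. Therefore the reduced $D^\alpha\sigma$ are algebraically dependent over $\mathbb{C}(D^\alpha u)$, and $\sigma$ is not tautological.

\medskip
\textbf{Remark 3:} Theorem \ref{main} and Example 4 together show that a symmetry has the form \eqref{form} if and only if it is not tautological. The hypothesis of the theorem therefore cannot be weakened.

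\section{Conclusions}

The method of auxiliary systems requires a choice of nonlocal variables and a choice of order. For the KP equation we have found what all such choices can give. Every nonlocal symmetry that is not tautological is an additional symmetry plus a finite sum of squared eigenfunction symmetries. For Lax pairs, with derivatives of any order and with the integral terms of Examples 2 and 3, the answer consists of four arbitrary functions of $t$ and a constant matrix.

The results concern analytic dependence on finitely many variables. The operator $R$ and the eigenfunctions in Theorem \ref{main} may lie in an extension of the given auxiliary system. The proof uses the three-wave resonance of the KP dispersion law, so it does not cover the $(1+1)$-dimensional examples of \cite{XC}. It would be natural to try the same argument on other $(2+1)$-dimensional equations with a degenerate dispersion law.

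\end{document}
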